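\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title{Connectivity keeping trees in $k$-connected graphs and triangle-free graphs: a proof of Mader's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mader conjectured in 2010 that, for every tree $T$ of order $m$, every $k$-connected graph $G$ with $\delta(G)\ge\lfloor\frac{3k}{2}\rfloor+m-1$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-connected. We prove this conjecture for all $k$ and all trees. If $\kappa(G)=k$, the copy can be found in any prescribed fragment of $G$.

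For triangle-free graphs and $m\ge2$, we show that $\delta(G)\ge k+m-1$ suffices, which is best possible in terms of $k$ and $m$. We also prove the bipartite conjecture of Luo, Tian and Wu for all caterpillars.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and terminology not defined here follows \cite{Bondy}. We write $\kappa(G)$ and $\delta(G)$ for the connectivity and the minimum degree of a graph $G$. We regard $K_1$ as $1$-connected. This convention matters only for $k=1$ and $G=K_{m+1}$ in the statements below.

A theorem of Chartrand, Kaugars and Lick \cite{CKL} from 1972 says that a $k$-connected graph of minimum degree at least $\fl{\frac{3k}{2}}$ has a vertex whose deletion preserves $k$-connectivity. Fujita and Kawarabayashi \cite{FK} asked for an analogue in which a connected subgraph of prescribed order is deleted. Mader \cite{Mader1} showed that minimum degree $\fl{\frac{3k}{2}}+m-1$ allows the deletion of a path of order $m$, and he proposed the following extension.

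\begin{conjecture}[Mader \cite{Mader1}]\label{conjM}
Let $k$ be a positive integer and let $T$ be a tree of order $m$. Every $k$-connected graph $G$ with $\delta(G)\ge\fl{\frac{3k}{2}}+m-1$ contains a subtree $T'\cong T$ such that $G-V(T')$ is $k$-connected.
\end{conjecture}

The case $k=1$ is due to Diwan and Tholiya \cite{DT}, and the cases $k=2,3$ to Hong and Liu \cite{HL}. For arbitrary $k$ and $T$, Mader \cite{Mader2} obtained the conclusion under the condition $\delta(G)\ge2(k+m-1)^2+m-1$. Liu, Ying and Hong \cite{LYH} lowered this to $3k+4m-6$, which was the best general bound. The conjecture is also known for cographs \cite{Has}. Recently, Ma, Liu, Zhang and Hong \cite{MLZH1} proved it for pendant extensions of paths, that is, for trees obtained from a path by attaching one leaf. When $\kappa(G)=k$, they found the tree in a prescribed end of $G$.

Our main result settles Conjecture \ref{conjM}, together with this strengthening.

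\begin{theorem}\label{main}
Let $k$ be a positive integer and let $T$ be a tree of order $m$. Every $k$-connected graph $G$ with $\delta(G)\ge\fl{\frac{3k}{2}}+m-1$ contains a subtree $T'\cong T$ such that $G-V(T')$ is $k$-connected. Moreover, if $\kappa(G)=k$, then $T'$ can be chosen in any prescribed fragment of $G$, and in particular in any end.
\end{theorem}

The degree bound cannot be lowered, even if any connected subgraph of order $m$ may be deleted; see \cite{FK,Mader1}.

We next turn to triangle-free graphs. Here Chu, Fujita, Park and Ryu \cite{CFPR} showed that minimum degree $2k+3m-4$ suffices for every tree of order $m$. We determine the best bound that depends only on $k$ and $m$.

\begin{theorem}\label{tri}
Let $k$ be a positive integer and let $T$ be a tree of order $m\ge2$. Every $k$-connected triangle-free graph $G$ with $\delta(G)\ge k+m-1$ contains a subtree $T'\cong T$ such that $G-V(T')$ is $k$-connected. Moreover, if $\kappa(G)=k$, then $T'$ can be chosen in any prescribed fragment of $G$.
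\end{theorem}

The bound is attained by stars: deleting a star of order $m\geq 3$ from $K_{k+m-2,k+m-2}$ leaves only $k-1$ vertices on one side. For other trees less may be needed.

\begin{conjecture}[Luo, Tian and Wu \cite{LTW}]\label{conjL}
Let $k$ be a positive integer and let $T$ be a tree whose larger color class has $t$ vertices. Every $k$-connected bipartite graph $G$ with $\delta(G)\ge k+t$ contains a subtree $T'\cong T$ such that $G-V(T')$ is $k$-connected.
\end{conjecture}

Improving results of Fujita \cite{Fujita} and of \cite{MLZH1}, Ma, Liu, Zhang and Hong \cite{MLZH2} proved this for paths and their pendant extensions, even in triangle-free graphs. Their paper also surveys the other known cases, which include $k\le3$. A \emph{caterpillar} is a tree with a path such that every vertex off the path is a leaf adjacent to it.

\begin{theorem}\label{cat}
Conjecture \ref{conjL} holds for every $k$ and every caterpillar $T$. Moreover, if $\kappa(G)=k$, then $T'$ can be chosen in any prescribed fragment of $G$.
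\end{theorem}

We do not settle Conjecture \ref{conjL} for arbitrary trees.

To prove Theorem \ref{main}, we delete a copy of $T$ one vertex at a time, descendants first. If this fails, we are left with a partial copy $X$ and a fragment $P$ of $G-X$. We reserve a part of $P$ that keeps the neighbors of $P$ well linked, and we find a new copy of $T$ in $X$ and the rest of $P$. If the new copy also fails, it yields a pair with a smaller value of $|X|+|P|$.

The new copy is found by adapting the permutation count in the recent proof of the Erd\H{o}s--S\'os conjecture, discovered by GPT-6 Astra and presented in \cite{RS,Wood}. The two injections in Lemma \ref{embed} come from that proof; what we add is the use of an already embedded part of the tree. Liu and Ning \cite{LN} applied the Erd\H{o}s--S\'os theorem itself to the deletion of the edges of a forest. Re-embedding a tree to improve connectivity is an idea of \cite{DT,HL}. Our uncrossing arguments follow Mader's treatment of ends \cite{Mader1}, and the edge-maximal choice in Lemma \ref{exchange} is in the spirit of Stiebitz \cite{Stiebitz}.

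Section \ref{prelim} contains notation and four lemmas common to all three theorems. Theorem \ref{main} is proved in Section \ref{secmain}, Theorem \ref{tri} in Section \ref{sectri}, and Theorem \ref{cat} in Section \ref{seccat}.

\section{Preliminaries}\label{prelim}

For $D\subseteq V(G)$, let $N_G(D)$ be the set of vertices outside $D$ with a neighbor in $D$. We write $D+x$ and $D-x$ for $D\cup\{x\}$ and $D\setminus\{x\}$. If $|N_G(D)|\le s$ and $y\in D$, then
\begin{equation}\label{size1}
|D|\ge d_G(y)+1-s.
\end{equation}
If, in addition, $G$ is triangle-free and $y$ has a neighbor $y'\in D$, then
\begin{equation}\label{size2}
|D|\ge d_G(y)+d_G(y')-s.
\end{equation}

A \emph{separation} of $G$ is a partition $(A,Z,B)$ of $V(G)$, with possibly empty parts, such that no edge joins $A$ to $B$. A \emph{$k$-fragment} is a nonempty set $F$ such that $|N_G(F)|=k$ and $\bar F=V(G)\setminus(F\cup N_G(F))$ is nonempty. When $\kappa(G)=k$, these are the \emph{fragments} of $G$, and the minimal ones are its \emph{ends}.

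An \emph{embedding} of a graph in $G$ is an injective map of its vertices into $V(G)$ that preserves adjacency. Given a tree $T$ with an ordering $z_1,\dots,z_m$ of its vertices, the \emph{segments} of an embedding $\phi$ of $T$ are the sets $\phi(\{z_1,\dots,z_j\})$ with $0\le j\le m$. A segment is \emph{proper} if $j<m$.

\begin{definition}
Let $S$ be a set of $k$ vertices of $G$. A set $L\subseteq V(G)\setminus S$ is \emph{$S$-linking} if every separation $(A,Z,B)$ of $G[L\cup S]$ satisfies
\[
|Z\cap L|\ge\min\{|A\cap S|,|B\cap S|\}.
\]
The separation is \emph{tight} if equality holds. A vertex $y\in L$ is \emph{spare} in $L$ if $L-y$ is $S$-linking.
\end{definition}

We write $N_L$ and $d_L$ for neighborhoods and degrees in $G[L\cup S]$. Three facts follow directly from the definition. Adding vertices outside $S$ to an $S$-linking set keeps it $S$-linking. A tight separation has $|Z\cap L|\le\fl{\frac k2}$. A vertex of an $S$-linking set fails to be spare exactly when it belongs to $Z$ for some tight separation $(A,Z,B)$.

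\begin{lemma}\label{fraglink}
Let $P$ be a $k$-fragment of a $k$-connected graph $G$, and let $S=N_G(P)$. If $|P|\ge\fl{\frac k2}$, then $P$ is $S$-linking.
\end{lemma}
\begin{proof}
Let $(A,Z,B)$ be a separation of $G[P\cup S]$. If $P\subseteq Z$, then $|Z\cap P|\ge\fl{\frac k2}$, which suffices. Otherwise we may assume that $A\cap P\ne\emptyset$. This set has at least $k$ neighbors in $G$, all in $(Z\cap P)\cup(S\setminus B)$. Hence $|Z\cap P|\ge|B\cap S|$.
\end{proof}

\begin{lemma}\label{uncross}
Let $|S|=k$, let $L$ be $S$-linking, and let $Y\subseteq L$. Let $D\subseteq L$ be inclusion-minimal subject to $D\cap Y\ne\emptyset$ and $|N_L(D)|\le k$. If $(A,Z,B)$ is a tight separation with $Z\cap D\ne\emptyset$, then
\begin{enumerate}[label=(\roman*)]
\item $|N_L(A\cap D)\cup(Z\cap D)|\le k$, and the same holds with $B$ in place of $A$;
\item $D\cap Y\subseteq Z$.
\end{enumerate}
\end{lemma}
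\begin{proof}
Put $Z^*=(Z\setminus D)\cup(N_L(D)\cap B)$ and $B^*=B\setminus(D\cup N_L(D))$. Then $(A\cup D,Z^*,B^*)$ is a separation of $G[L\cup S]$. Let $c=|N_L(D)\cap B\cap S|$. Since $L$ is $S$-linking and $(A,Z,B)$ is tight,
\begin{align*}
|Z\cap L|-|Z\cap D|+|N_L(D)\cap B|-c&=|Z^*\cap L|\\
&\ge\min\{|A\cap S|,|B\cap S|-c\}\ge|Z\cap L|-c.
\end{align*}
Thus $|N_L(D)\cap B|\ge|Z\cap D|$. Consequently, $(Z\cap D)\cup(N_L(D)\setminus B)$ has at most $k$ vertices. It contains $N_L(A\cap D)$, so (i) follows by symmetry.

The sets $A\cap D$ and $B\cap D$ are proper subsets of $D$ with at most $k$ neighbors each. By the minimality of $D$, neither meets $Y$. This gives (ii).
\end{proof}

An $S$-linking set $U\subseteq P$ is \emph{optimal in $P$} if $|U|$ is minimum among the $S$-linking subsets of $P$ and, subject to this, $G[U\cup S]$ has as many edges as possible.

\begin{lemma}\label{exchange}
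Let $|S|=k$, let $P\subseteq V(G)\setminus S$, and let $U$ be an $S$-linking set that is optimal in $P$. Let $u\in P\setminus U$ and $L=U+u$. Then there is a nonempty set $D\subseteq L$ with $|N_L(D)|\le k$ such that every $y\in D$ is spare in $L$ and satisfies $d_L(y)\ge d_L(u)$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of spare vertices of $L$. Since $u\in Y$ and $N_L(L)\subseteq S$, we can choose $D$ as in Lemma \ref{uncross}. Suppose that some vertex of $D$ is not spare. Then it lies in $Z$ for a tight separation $(A,Z,B)$. By Lemma \ref{uncross}(ii), $Z$ also contains a spare vertex, which is impossible. So $D\subseteq Y$.

For $y\in D$, the set $L-y$ is $S$-linking and has the same size as $U=L-u$. The edge-maximality of $U$ gives $d_L(y)\ge d_L(u)$.
\end{proof}

The last lemma of this section produces the smaller pair mentioned in the introduction.

\begin{lemma}\label{descent}
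Let $G$ be $k$-connected, and let $F$ be either $V(G)$ or a $k$-fragment of $G$ with $|\bar F|\ge\fl{\frac k2}$. Suppose that $X\subseteq F$, that $G-X$ is $k$-connected, and that $P\subseteq F$ is a $k$-fragment of $G-X$. Let $S=N_{G-X}(P)$, and let $U\subseteq P$ be $S$-linking.

Let $X'+x\subseteq X\cup(P\setminus U)$ with $x\notin X'$. Suppose that $G-X'$ is $k$-connected and that $G-X'-x$ has a separation $(A,Z,B)$ with $|Z|\le k-1$ and $|A|,|B|>\fl{\frac k2}$. Then $G-X'$ has a $k$-fragment $P'\subseteq F$ that contains a neighbor of $x$ and satisfies
\[
|X'|+|P'|<|X|+|P|.
\]
\end{lemma}
\begin{proof}
Since $U\cup S$ avoids $X'+x$, the separation $(A,Z,B)$ induces a separation of $G[U\cup S]$. We may assume that $|A\cap S|\le|B\cap S|$. Then
\begin{equation}\label{small}
|A\cap S|\le|Z\cap U|\qquad\text{and}\qquad|A\cap S|\le\fl{\tfrac k2}.
\end{equation}

Let $\bar P=V(G)\setminus(X\cup P\cup S)$. The neighbors of $A\cap\bar P$ in $G-X$ lie in $\bar P\cup S$, which avoids $X'+x$. They therefore lie in $(Z\setminus U)\cup(A\cap S)$. By \eqref{small}, this set has at most $k-1$ vertices. As $G-X$ is $k$-connected and no edge joins $\bar P$ to $P$, we get $A\cap\bar P=\emptyset$.

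It follows that the disjoint sets $X'$, $\{x\}$, $A$ and $Z\cap U$ all lie in $X\cup P\cup(A\cap S)$. By \eqref{small} again,
\begin{equation}\label{drop}
|X'|+|A|<|X|+|P|.
\end{equation}

Put $P'=A\cap F$. Since $A\setminus F\subseteq A\cap S$ and $|A|>\fl{\frac k2}$, the set $P'$ is nonempty. We show that it has at most $k-1$ neighbors in $G-X'-x$. This is clear if $F=V(G)$. Otherwise let $C=N_G(F)$. We have $S\subseteq F\cup C$, so $A\cap\bar F=\emptyset$ and $A\cap C\subseteq A\cap S$. We assert that
\begin{equation}\label{outside}
|A\cap C|\le|Z\cap\bar F|.
\end{equation}
If $\bar F\subseteq Z$, this follows from \eqref{small} and $|\bar F|\ge\fl{\frac k2}$. If not, then $B\cap\bar F$ is nonempty. It has at least $k$ neighbors in $G$, all in $(Z\cap\bar F)\cup(C\setminus A)$, and \eqref{outside} follows from $|C|=k$.

The neighbors of $P'$ in $G-X'-x$ lie in $(Z\setminus\bar F)\cup(A\cap C)$. By \eqref{outside}, there are at most $k-1$ of them. None lies in the nonempty set $B$, and $G-X'$ is $k$-connected. Hence $P'$ is a $k$-fragment of $G-X'$ with $x\in N_{G-X'}(P')$. The required inequality follows from \eqref{drop}.
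\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Embedding a tree with the help of a partial copy}

The next lemma assumes nothing about the degrees of the vertices in $X$. For $X=\emptyset$, it is the Erd\H{o}s--S\'os theorem.

\begin{lemma}\label{embed}
Let $T$ be a tree of order $m\ge2$, rooted at a leaf $r$. Let $Y\subseteq V(T)-r$ contain all descendants of each of its vertices. Let $\phi$ be an embedding of $T[Y]$ in a graph $G$, and put $X=\phi(Y)$. If $H\subseteq V(G)\setminus X$ is nonempty and
\[
\sum_{h\in H}|N_G(h)\cap(H\cup X)|>(m-2)|H|,
\]
then $G[H\cup X]$ contains a copy of $T$.
\end{lemma}
\begin{proof}
Let $n=|H|$ and $e=|E(G[H])|$. For $c\in V(T)-r$, let
\[
H_c=\{h\in H: c\notin Y\text{ or }h\phi(c)\notin E(G)\}.
\]
A vertex $h\in H$ lies in exactly $m-1-|N_G(h)\cap X|$ of these sets. So the hypothesis is equivalent to
\begin{equation}\label{hyp}
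2e>\sum_{c\ne r}|H_c|-n.
\end{equation}

Every subtree of $T$ is rooted at its vertex closest to $r$. Let $T_c$ be the subtree formed by $c$ and its descendants. For $c\ne r$, let $T_c^+$ be $T_c$ together with the edge from $c$ to its parent.

Let $R$ be a subtree of $T$, let $h\in H$, and let $W\subseteq H-h$. We say that $W$ \emph{supports $R$ at $h$} if some embedding of $R$ in $G$ sends the root to $h$ and sends each other vertex $z$ either into $W$ or, if $z\in Y$, to $\phi(z)$. This property is preserved when $W$ is enlarged. We use three observations.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $R_1$ and $R_2$ have the same root and no other common vertex. If disjoint sets $W_1,W_2$ support $R_1,R_2$ at $h$, then $W_1\cup W_2$ supports $R_1\cup R_2$ at $h$.
\item If $h\in H\setminus H_c$, then the empty set supports $T_c^+$ at $h$. Indeed, $V(T_c)\subseteq Y$, and we can use $\phi$ on $T_c$.
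\item If $h,h'\in H\setminus W$ are adjacent and $W$ supports $T_c$ at $h'$, then $W+h'$ supports $T_c^+$ at $h$.
\end{enumerate}

A \emph{marked ordering} is an ordering $(v_1,\dots,v_n)$ of $H$ together with a marked vertex $v_i$ adjacent to $v_1$. There are $2e(n-1)!$ marked orderings. Let $f(R)$ count those in which $\{v_2,\dots,v_{i-1}\}$ does not support $R$ at $v_1$. Let $g(R)$ count those in which $\{v_2,\dots,v_i\}$ does not support $R$ at $v_1$.

\begin{claim}\label{glue}
If $R_1$ and $R_2$ are as in (a), then $f(R_1\cup R_2)\le f(R_1)+f(R_2)$.
\end{claim}
\begin{proof}
Take a marked ordering counted by $f(R_1\cup R_2)$ but not by $f(R_1)$. Write it as $(v_1,\alpha,\beta,v_i,\gamma)$, where $\alpha$ is the shortest initial block of $(v_2,\dots,v_n)$ that supports $R_1$ at $v_1$. The blocks $\alpha,\beta,\gamma$ may be empty. By (a), $\beta$ does not support $R_2$ at $v_1$. Hence $(v_1,\beta,v_i,\alpha,\gamma)$, with the same marked vertex, is counted by $f(R_2)$.

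This map is injective. In the image, $\beta$ is the block between the first vertex and the marked vertex, and $\alpha$ is the shortest block immediately after the marked vertex that supports $R_1$ at $v_1$.
\end{proof}

\begin{claim}\label{step}
For $c\ne r$, we have $g(T_c^+)\le f(T_c)$ and $f(T_c^+)\le g(T_c^+)+(n-1)!\,|H_c|$.
\end{claim}
\begin{proof}
Interchanging $v_1$ and $v_i$, while keeping the mark in position $i$, is a bijection on marked orderings. If a marked ordering is counted by $g(T_c^+)$, then $\{v_2,\dots,v_{i-1}\}$ does not support $T_c$ at $v_i$, by (c). So its image is counted by $f(T_c)$.

Now consider a marked ordering counted by $f(T_c^+)$ but not by $g(T_c^+)$. By (b), $v_1\in H_c$. Moreover, $(v_2,\dots,v_i)$ is the shortest initial block supporting $T_c^+$ at $v_1$, so the ordering determines the mark. There are thus at most $(n-1)!\,|H_c|$ such marked orderings.
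\end{proof}

If $q$ has no children, then $f(T_q)=0$. Otherwise $T_q$ is the union of the trees $T_c^+$ over the children $c$ of $q$. Claims \ref{glue} and \ref{step} give, by induction,
\[
f(T_q)\le(n-1)!\sum_{c\in V(T_q)-q}|H_c|.
\]

Let $s$ be the only child of $r$, so that $T=T_s^+$. Suppose that $G[H\cup X]$ contains no copy of $T$. Then $g(T)$ counts all marked orderings, and $H_s=H$ by (b). Therefore
\[
2e(n-1)!=g(T_s^+)\le f(T_s)\le(n-1)!\Big(\sum_{c\ne r}|H_c|-n\Big),
\]
contradicting \eqref{hyp}.
\end{proof}

\subsection{Reserving a linking set}

\begin{lemma}\label{spare}
Let $|S|=k$ and let $L$ be $S$-linking. Let $D_0\subseteq L$ be nonempty with $|N_L(D_0)|\le k$. If $d_L(y)\ge\fl{\frac{3k}{2}}$ for every $y\in D_0$, then some vertex of $D_0$ is spare in $L$.
\end{lemma}
\begin{proof}
Choose a minimal nonempty set $D\subseteq D_0$ with $|N_L(D)|\le k$. By \eqref{size1}, $|D|>\fl{\frac k2}$. If a vertex of $D$ is not spare, then Lemma \ref{uncross}(ii), with $Y=D_0$, gives a tight separation $(A,Z,B)$ with $D\subseteq Z\cap L$. This contradicts $|Z\cap L|\le\fl{\frac k2}$.
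\end{proof}

\begin{lemma}\label{reserve}
Let $G$ be a $k$-connected graph with $\delta(G)\ge\fl{\frac{3k}{2}}$, let $P$ be a $k$-fragment of $G$, and let $S=N_G(P)$. Then there is an $S$-linking set $U\subsetneq P$ such that every vertex of $P\setminus U$ has at most $\fl{\frac{3k}{2}}$ neighbors in $U\cup S$.
\end{lemma}
\begin{proof}
By \eqref{size1} and Lemma \ref{fraglink}, $P$ is $S$-linking. By Lemma \ref{spare}, it has a spare vertex. Hence an $S$-linking set $U$ that is optimal in $P$ satisfies $U\ne P$.

Suppose that some $u\in P\setminus U$ has more than $\fl{\frac{3k}{2}}$ neighbors in $U\cup S$. Let $L=U+u$, and take $D$ from Lemma \ref{exchange}. Every vertex of $D$ has degree at least $\fl{\frac{3k}{2}}+1$ in $G[L\cup S]$, so $|D|\ge2$ by \eqref{size1}. Choose $y\in D$. The set $L-y$ is $S$-linking, and Lemma \ref{spare} applies to it with $D_0=D-y$. Thus $L-y$ has a spare vertex. This gives an $S$-linking subset of $P$ of size $|U|-1$, a contradiction.
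\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be either $V(G)$ or a $k$-fragment of $G$. In the latter case, $|\bar F|>\fl{\frac k2}$ by \eqref{size1}. Suppose, for a contradiction, that $G[F]$ contains no copy $T'$ of $T$ such that $G-V(T')$ is $k$-connected.

Root $T$ at a leaf, or at its only vertex if $m=1$. Order $V(T)$ so that every vertex comes after its descendants. Since $\delta(G)\ge m-1$, the tree $T$ has an embedding in $G$.

\begin{claim}\label{first}
Every embedding of $T$ in $G[F]$ has consecutive segments $X'$ and $X'+x$ such that $G-X'$ is $k$-connected and $G-X'-x$ has a separation $(A,Z,B)$ with $|Z|\le k-1$ and $|A|,|B|>\fl{\frac k2}$.
\end{claim}
\begin{proof}
Let $X'+x$ be the shortest segment whose deletion destroys $k$-connectivity, with $x$ its last vertex. The graph $G-X'-x$ has at least $\fl{\frac{3k}{2}}$ vertices, which is at least $k+1$ when $k\ge2$. So it has a separation $(A,Z,B)$ with $A,B\ne\emptyset$ and $|Z|\le k-1$. For $k=1$, this holds by our convention on $K_1$. The minimum degree of $G-X'-x$ is at least $\fl{\frac{3k}{2}}-1$, so \eqref{size1} gives $|A|,|B|\ge\fl{\frac k2}+1$.
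\end{proof}

Call a pair $(X,P)$ \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $X\subseteq F$ is a proper segment of an embedding of $T$ in $G$;
\item $G-X$ is $k$-connected;
\item $P\subseteq F$ is a $k$-fragment of $G-X$.
\end{enumerate}
If $F$ is a $k$-fragment, then $(\emptyset,F)$ is admissible. If $F=V(G)$, then Claim \ref{first} provides the admissible pair $(X',A)$. Choose an admissible pair $(X,P)$ with $|X|+|P|$ minimum, and let $S=N_{G-X}(P)$.

Since $|X|\le m-1$, we have $\delta(G-X)\ge\fl{\frac{3k}{2}}$. Apply Lemma \ref{reserve} to $G-X$ and $P$, obtaining $U$, and put $H=P\setminus U$. Then $H$ is nonempty. Each vertex of $H$ has all its neighbors in $H\cup X\cup U\cup S$, and at most $\fl{\frac{3k}{2}}$ of them in $U\cup S$. Hence it has at least $m-1$ neighbors in $H\cup X$.

The preimage of $X$ in $T$ avoids the root and is closed under taking descendants. By Lemma \ref{embed}, or trivially if $m=1$, there is an embedding of $T$ in $G[H\cup X]$. As $H\cup X\subseteq F$, Claim \ref{first} applies to this embedding and gives $X'+x\subseteq X\cup(P\setminus U)$ satisfying the hypotheses of Lemma \ref{descent}. That lemma yields an admissible pair $(X',P')$ with $|X'|+|P'|<|X|+|P|$, contrary to the choice of $(X,P)$.
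\end{proof}

\section{Proof of Theorem \ref{tri}}\label{sectri}

\subsection{Reserving a linking set in a triangle-free graph}

\begin{lemma}\label{trispare}
Let $G$ be triangle-free, let $|S|=k$, and let $L$ be $S$-linking. Let $D_0\subseteq L$ satisfy $|N_L(D_0)|\le k$ and $d_L(y)\ge k$ for all $y\in D_0$. Put $Y=\{y\in D_0:d_L(y)\ge k+1\}$. If $Y\ne\emptyset$ and $D_0\setminus Y$ is independent, then some vertex of $D_0$ is spare in $L$.
\end{lemma}
\begin{proof}
Choose $D\subseteq D_0$ minimal subject to $D\cap Y\ne\emptyset$ and $|N_L(D)|\le k$. A vertex $y\in D\cap Y$ has a neighbor $y'\in D$, so $|D|\ge k+1$ by \eqref{size2}.

Suppose that $y'$ is not spare, and let $(A,Z,B)$ be a tight separation with $y'\in Z$. By Lemma \ref{uncross}(ii), $D\cap Y\subseteq Z$. Since $|Z\cap L|<|D|$, we may assume that there is a vertex $z\in A\cap D$. The set $A\cap D$ avoids $Y$ and is therefore independent. So all neighbors of $z$ in $L\cup S$ lie in $N_L(A\cap D)\cup(Z\cap D)$. This set has at most $k$ vertices by Lemma \ref{uncross}(i), and $d_L(z)\ge k$. Hence $z$ is adjacent to all of them, including $y$ and $y'$. This is a triangle, a contradiction.
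\end{proof}

\begin{lemma}\label{trireserve}
Let $G$ be a $k$-connected triangle-free graph whose vertices of degree $k$ form an independent set. Let $P$ be a $k$-fragment of $G$ containing an edge, and let $S=N_G(P)$. Then there is an $S$-linking set $U\subsetneq P$ such that every vertex of $P\setminus U$ has at most $k$ neighbors in $U\cup S$.
\end{lemma}
\begin{proof}
An edge in $P$ has an end of degree at least $k+1$, so $|P|\ge k+1$ by \eqref{size2}. By Lemmas \ref{fraglink} and \ref{trispare}, $P$ is $S$-linking and has a spare vertex. Thus an $S$-linking set $U$ that is optimal in $P$ satisfies $U\ne P$.

Suppose that some $u\in P\setminus U$ has at least $k+1$ neighbors in $U\cup S$. Let $L=U+u$, and take $D$ from Lemma \ref{exchange}. Every vertex of $D$ has degree at least $k+1$ in $G[L\cup S]$. So $D$ contains an edge, and $|D|\ge k+2\ge3$ by \eqref{size2}. Hence $D$ contains two nonadjacent vertices $y_1,y_2$.

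The set $L'=L-y_1$ is $S$-linking, and $|N_{L'}(D-y_1)|\le k$. In $G[L'\cup S]$, all vertices of $D-y_1$ have degree at least $k$, and $y_2$ has degree at least $k+1$. Those of degree exactly $k$ are neighbors of $y_1$ in $G$, so they form an independent set. By Lemma \ref{trispare}, $L'$ has a spare vertex. Since $|L'|=|U|$, this contradicts the minimality of $|U|$.
\end{proof}

\subsection{Completion of the proof}

We state the remaining argument in a form that also applies in Section \ref{seccat}.

\begin{lemma}\label{reduction}
Let $G$ be a $k$-connected triangle-free graph with $\delta(G)\ge k+1$ that contains a copy of a tree $T$. Fix an ordering of $V(T)$. Suppose that the following hold for every embedding $\phi$ of $T$ in $G$ and every proper segment $X$ of $\phi$.
\begin{enumerate}[label=(\Alph*)]
\item Every vertex of $G$ has at least $k$ neighbors outside $\phi(V(T))$.
\item The vertices of degree $k$ in $G-X$ form an independent set.
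\item If $H\subseteq V(G)\setminus X$ is nonempty and each of its vertices has at most $k$ neighbors outside $H\cup X$, then $G[H\cup X]$ contains a copy of $T$.
\end{enumerate}
Let $F$ be $V(G)$ or a $k$-fragment of $G$. Then $G[F]$ contains a copy $T'$ of $T$ such that $G-V(T')$ is $k$-connected.
\end{lemma}
\begin{proof}
Suppose not. Given an embedding of $T$ in $G[F]$, let $X'+x$ be its shortest segment whose deletion destroys $k$-connectivity, with $x$ its last vertex. By (A), $\delta(G-X'-x)\ge k$. So $G-X'-x$ has a separation $(A,Z,B)$ with $A,B\ne\emptyset$ and $|Z|\le k-1$. Both $A$ and $B$ contain an edge, and \eqref{size2} gives $|A|,|B|\ge k+1$. Thus the conclusion of Claim \ref{first} holds here as well.

Consider the pairs $(X,P)$ that are admissible in the sense of Section \ref{secmain} and in which $P$ contains an edge. If $F=V(G)$, then $(X',A)$ is such a pair. If $F$ is a $k$-fragment, then $F$ and $\bar F$ contain edges because $\delta(G)\ge k+1$. In this case $(\emptyset,F)$ is such a pair, and $|\bar F|\ge k+2$ by \eqref{size2}.

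Choose such a pair with $|X|+|P|$ minimum. By (B), Lemma \ref{trireserve} applies to $G-X$ and $P$ and gives a set $U$. By (C), with $H=P\setminus U$, there is an embedding of $T$ in $G[H\cup X]$. Take $X'$ and $x$ for this embedding as in the first paragraph. Lemma \ref{descent} gives an admissible pair $(X',P')$ with $|X'|+|P'|<|X|+|P|$ such that $P'$ contains a neighbor $y$ of $x$. By (A), $y$ has degree at least $k+1$ in $G-X'$, so it has a neighbor in $P'$. Hence $P'$ contains an edge, contrary to the choice of $(X,P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Root and order $T$ as in Section \ref{secmain}. Clearly $\delta(G)\ge k+1$, and $G$ contains a copy of $T$. We check the three conditions of Lemma \ref{reduction}.

Since $T$ has an edge and $G$ is triangle-free, every vertex has at most $m-1$ neighbors in a copy of $T$. This gives (A). A vertex of degree $k$ in $G-X$ has at least $m-1\ge1$ neighbors in $X$, so it is adjacent to all of $X$. Any two such vertices have a common neighbor, which gives (B). In (C), each vertex of $H$ has at least $m-1$ neighbors in $H\cup X$, so Lemma \ref{embed} applies.
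\end{proof}

\section{Proof of Theorem \ref{cat}}\label{seccat}

Let $s_1\cdots s_p$, with $p\ge1$, be a path of $T$ such that all other vertices are leaves adjacent to it. Call these other vertices \emph{feet}. Order $V(T)$ by listing the feet first and then $s_1,\dots,s_p$. Since $G$ is bipartite with $\delta(G)\ge k+t$, it contains a copy of $T$ by greedy embedding. It remains to verify conditions (A)--(C) of Lemma \ref{reduction}.

Let $\phi$ be an embedding of $T$ in $G$, and let $X$ be a proper segment of $\phi$. Color $G$ properly with two colors, and give each $z\in V(T)$ the color of $\phi(z)$. Each color occurs at most $t$ times on $T$, which gives (A). Since $\phi(s_p)\notin X$, a vertex with $t$ neighbors in $X$ must have the color of $s_p$. This gives (B).

For (C), let $H$ be a nonempty set, disjoint from $X$, in which every vertex has at least $t$ neighbors in $H\cup X$. We construct a color-preserving embedding $\psi$ of $T$ in $G[H\cup X]$. Let $q$ be the largest index such that $\phi(s_q)$ lies in $X$ and has a neighbor in $H$, and let $q=0$ if there is none. Then $q<p$. The set
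\[
X_0=X\setminus\{\phi(s_i):i>q\}
\]
contains all neighbors of $H$ in $X$.

{\bf Case 1.} $q\ge1$.

Here $X$ contains the images of all feet and of $s_1,\dots,s_q$. Let $\psi=\phi$ on $s_1,\dots,s_q$ and on their feet. Let $\psi(s_{q+1})$ be a neighbor of $\phi(s_q)$ in $H$.

{\bf Case 2.} $q=0$.

Let $\psi(s_1)$ be a vertex of $H$ with the color of $s_1$. Such a vertex exists: a vertex of $H$ of the other color has at most $t-1$ neighbors in $X_0$, and therefore has a neighbor in $H$.

\medskip
In either case, suppose that $\psi(s_{q+1}),\dots,\psi(s_i)\in H$ have been chosen, where $q<i<p$. These vertices and the vertices of $X_0$ correspond to distinct vertices of $T-s_{i+1}$ with the same colors. So at most $t-1$ of them have the color of $s_{i+1}$. Since $\psi(s_i)$ has at least $t$ neighbors in $H\cup X_0$, it has an unused neighbor in $H$, which we take as $\psi(s_{i+1})$.

Finally, embed the feet of $s_{q+1},\dots,s_p$ one at a time. When a foot is embedded, at most $t-1$ vertices of its color have been used, while the image of its neighbor lies in $H$ and has at least $t$ neighbors in $H\cup X$. So an unused neighbor is available. This proves (C), and Theorem \ref{cat} follows from Lemma \ref{reduction}.\hfill$\square$

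\end{document}
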